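\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathbb{F}}
\def\C{\mathbb{C}}
\def\e{\epsilon}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\im}{im}

\title{A short proof of a quantitative inverse theorem for the $U^4$ norm over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gowers and Mili\'cevi\'c proved that for $p\geq 5$ a bounded function on $\F_p^n$ with large $U^4$ norm correlates with a cubic phase function, with a roughly doubly exponential bound. We give a short proof of their theorem, with one exponential fewer. The main step extends a partially defined bilinear map to almost all of the ambient space by pasting together a few translates of it. No bilinear or quadratic varieties appear, and the only results we quote are three standard theorems about sumsets.
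\end{abstract}

\maketitle

\section{Introduction}

The uniformity norms, introduced by Gowers \cite{Gow} in his work on Szemer\'edi's theorem, measure how much a function behaves like a polynomial phase. Let $G=\F_p^n$ and $\omega=\exp(2\pi i/p)$. Given $f:G\to\C$, put $\partial_af(x)=f(x+a)\overline{f(x)}$ and $\partial_{a_1,\dots,a_k}=\partial_{a_1}\cdots\partial_{a_k}$. The $U^k$ norm is then defined by
\[\|f\|_{U^k}^{2^k}=\E_{x,a_1,\dots,a_k}\partial_{a_1,\dots,a_k}f(x).\]
Call $f$ \emph{bounded} if $\|f\|_\infty\leq 1$. The inverse theorem of Bergelson, Tao and Ziegler \cite{BTZ,TZ} says that for $p\geq k$ a bounded function with large $U^k$ norm correlates with a polynomial phase of degree less than $k$. For $k=3$ this had been proved, with explicit bounds, by Green and Tao \cite{GT}. The first explicit bound for $k=4$ is due to Gowers and Mili\'cevi\'c \cite{GM}: if $\|f\|_{U^4}\geq c$, then the correlation is at least $1/\exp\exp(Q(c^{-1},p))$ for a quasipolynomial function $Q$. We shall prove the following statement, which contains theirs.

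\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following holds. Let $p\geq 5$ be a prime, let $0<c\leq 1$, and let $f:\F_p^n\to\C$ be bounded with $\|f\|_{U^4}\geq c$. Then some polynomial $\pi:\F_p^n\to\F_p$ of degree at most $3$ satisfies
\[|\E_xf(x)\omega^{-\pi(x)}|\geq\exp\bigl(-\exp(\log^C(p/c))\bigr).\]
\end{theorem}

It is the proof that is new, not the bound. Kim, Li and Tidor \cite{KLT}, and independently Lovett, removed an exponential from the argument of \cite{GM}. For fixed $p$ the later proofs all do better than Theorem \ref{main}. Peluse \cite{Pel} obtained a bound that is exponential in a power of $c^{-1}$, Mili\'cevi\'c \cite{Mil4,Milk} a quasipolynomial bound, and Green and Peluse \cite{GP} a polynomial bound. (The paper \cite{GP} also reports a similar result of Albinhassan, Kelbel, Mercuri and Michalewski, whose manuscript we have not seen.)

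The hard part of each of these proofs is to pass from an approximately bilinear or quadratic map to an exact one. In \cite{GM} and \cite{Mil4} the map is transferred to a bilinear variety by a bilinear Bogolyubov theorem, the variety is regularized to have high rank, and quasirandomness is used to correct the map and then to extend it. Peluse's proof, the shortest that we know of, has a similar outline. It uses second-order cubes, a quadratic Bogolyubov lemma and a cohomological extension argument on high-rank quadratic level sets, and by her count it takes fifteen pages once known or nearly known ingredients are left out. Green and Peluse solve an approximate cohomology problem with the help of entropy methods and the polynomial Freiman--Ruzsa theorem.

Here that passage occupies Sections \ref{families}--\ref{structure}, which quote no theorems. Apart from one short Fourier calculation, they use only averaging and linear algebra. The new idea is Lemma \ref{extend}. It enlarges the domain of the map directly, so we never have to find any bilinear structure in that domain. The concluding symmetry argument is also shorter than the usual one, because a positivity inequality takes the place of the structure theorem for trilinear forms of small analytic rank. The results we use without proof are collected in Theorem \ref{sumsets}, and versions of all three are used in \cite{GM} as well. We do not assume the $U^3$ inverse theorem.

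Several of the other ideas are borrowed. The reduction in Section \ref{separately} comes from \cite{Gow} and \cite{GM}. Families of linear maps that are additive up to errors of low rank were studied by Kazhdan and Ziegler \cite{KZ}, and are central to \cite{Mil4} and \cite{GP}. Our Lemma \ref{onefamily} is a weak form of what the first three steps of \cite{Mil4} achieve, and its proof is a dependent random choice in the spirit of \cite{Gow}. The final correction uses the linearity test of Blum, Luby and Rubinfeld \cite{BLR}, and the symmetry argument originates in \cite{GT}. Smaller debts are noted where they arise.

\section{Overview of the proof}

We first fix some notation. Throughout, $p\geq 5$, vector spaces are finite-dimensional over $\F_p$, and implied constants are absolute. The parameters $\alpha,\beta,\delta,\e,\eta$ lie in $(0,1]$. With $\hat g(\xi)=\E_xg(x)\omega^{-\xi.x}$, we have
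\begin{equation}\label{square}
|\hat g(\xi)|^2=\E_{x,a}\partial_ag(x)\omega^{-\xi.a},
\end{equation}
and for bounded $g$ Parseval's identity gives
\begin{equation}\label{u2}
\|g\|_{U^2}^4=\sum_\xi|\hat g(\xi)|^4\leq\max_\xi|\hat g(\xi)|^2.
\end{equation}
We also use the box-norm inequality, which is the result of $k$ applications of Cauchy--Schwarz. If $F,u_1,\dots,u_k:G^k\to\C$, and each $u_i$ is bounded and independent of the $i$th variable, then
\begin{equation}\label{box}
|\E_{a\in G^k}F(a)u_1(a)\cdots u_k(a)|^{2^k}\leq\E_{a^0,a^1\in G^k}\prod_{e\in\{0,1\}^k}\mathcal C^{k-|e|}F(a_1^{e_1},\dots,a_k^{e_k}),
\end{equation}
where $\mathcal C$ denotes complex conjugation.

Let $X$, $Y$ and $H$ be vector spaces. The \emph{rows} of a set $B\subset X\times Y$ are the sets $\{x:(x,y)\in B\}$, and its \emph{columns} are the sets $\{y:(x,y)\in B\}$.

\begin{definition*}
A function $\phi:B\to H$ is \emph{separately linear} if there are linear maps $\lambda_x:Y\to H$ $(x\in X)$ and $\mu_y:X\to H$ $(y\in Y)$ with $\phi(x,y)=\lambda_xy=\mu_yx$ for every $(x,y)\in B$. It is \emph{separately affine} if the same holds with affine maps.
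\end{definition*}

\begin{definition*}
Let $K\geq 1$. For a family $T=(T_x)_{x\in X}$ of linear maps from $Y$ to $H$, write
\[dT(x,x')=T_{x+x'}-T_x-T_{x'}.\]
The pair $(x,x')$ is \emph{good} for $T$ if the image of $dT(x,x')$ has at most $K$ elements. The family is \emph{$(K,\e)$-additive} if all but at most $\e|X|^2$ pairs are good.
\end{definition*}

The proof has the following steps.
\begin{enumerate}
\item If $\|f\|_{U^4}$ is large, then $\widehat{\partial_{x,y}f}(\phi(x,y))$ is large on a dense set $B$, for some separately affine $\phi$. By adding a coordinate we may treat $\phi$ as separately linear.
\item After passing to subspaces and shrinking $B$, we can write $\phi(x,y)=T_xy=S_yx$, where both families $T$ and $S$ are $(K,\e)$-additive.
\item A bounded number of translates $B+(u,v)$ cover almost all of $X\times Y$. On such a translate we set
\[\Phi(x,y)=\phi(x-u,y-v)+T_u(y-v)+S_v(x-u),\]
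which, up to a constant, is what bilinearity would dictate. Then $\Phi(x,y)-T_xy$ takes few values for each $x$, and $\Phi(x,y)-S_yx$ takes few values for each $y$.
\item Hence $\Phi(x+x',y)-\Phi(x,y)-\Phi(x',y)$ usually lies both in a small set that depends only on $(x,x')$ and in a small set that depends only on $y$. So it usually lies in one fixed small set, and the same goes for the other variable. Modulo the span of these two sets, $\Phi$ passes the linearity test in each variable, so it is close to a bilinear map.
\item It follows that $\phi$ agrees with a bi-affine map on a dense set. A symmetry argument then produces a cubic $\kappa$ such that $\|f\omega^{-\kappa}\|_{U^3}$ is large, and the same argument one degree lower finishes the proof.
\end{enumerate}

\section{Obtaining a separately affine function}\label{separately}

This section is standard. We start with the results that we quote, which are the Balog--Szemer\'edi--Gowers theorem \cite[\S2.5]{TV}, a case of the Pl\"unnecke--Ruzsa inequality \cite[\S6.5]{TV}, and Sanders's Bogolyubov--Ruzsa lemma \cite[Theorem 1.1]{San}. An \emph{additive quadruple} is a solution of $a_1-a_2=a_3-a_4$.

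\begin{theorem}\label{sumsets}
Let $\Gamma$ be a non-empty finite subset of an Abelian group.
\begin{enumerate}
\item[(i)] If $\Gamma$ contains at least $\alpha|\Gamma|^3$ additive quadruples, then it has a subset $\Gamma'$ with $|\Gamma'|\geq|\Gamma|/K$ and $|\Gamma'+\Gamma'|\leq K|\Gamma'|$, where $K=(2/\alpha)^{O(1)}$.
\item[(ii)] If $|\Gamma+\Gamma|\leq K|\Gamma|$, then $|3\Gamma-2\Gamma|\leq K^5|\Gamma|$.
\item[(iii)] If $|\Gamma+\Gamma|\leq K|\Gamma|$, then $2\Gamma-2\Gamma$ contains a coset progression of dimension $O(\log^62K)$ and size at least $\exp(-O(\log^72K))|\Gamma|$.
\end{enumerate}
\end{theorem}

All we need to know about a $d$-dimensional coset progression is that in a vector space over $\F_p$ it is a union of at most $p^d$ cosets of a subspace.

\begin{lemma}\label{linear}
Let $g:G\to\C$ be bounded, let $A\subset G$ have density at least $\alpha$, and let $\phi:A\to G$ satisfy $|\widehat{\partial_ag}(\phi(a))|^2\geq\alpha$ for every $a\in A$. Then $\phi$ agrees with an affine map on at least $\exp(-\log^{O(1)}(p/\alpha))|G|$ points of $A$.
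\end{lemma}

\begin{proof}
Extend $\phi$ arbitrarily to $G$. For a suitable function $b$ of modulus $1$ on $A$ and $0$ elsewhere, the function $F(x,y)=b(y-x)\omega^{-\phi(y-x).x}$ satisfies $\E_{x,y}F(x,y)g(y)\overline{g(x)}\geq\alpha^{3/2}$. By \eqref{box},
\[\alpha^6\leq\E_{x,x',y,y'}F(x,y)\overline{F(x,y')F(x',y)}F(x',y').\]
Fix the additive quadruple $(a_1,a_2,a_3,a_4)=(y-x,y'-x,y-x',y'-x')$ and average over $x$. The result is zero unless every $a_i$ is in $A$ and $\phi(a_1)-\phi(a_2)=\phi(a_3)-\phi(a_4)$. So the graph $\Gamma=\{(a,\phi(a)):a\in A\}$ contains at least $\alpha^6|G|^3$ additive quadruples.

Part (i) of Theorem \ref{sumsets} now gives a set $\Gamma'\subset\Gamma$, with $K=(2/\alpha)^{O(1)}$. By (iii), $2\Gamma'-2\Gamma'$ contains a coset of a subspace $V$ with $|V|\geq\exp(-\log^{O(1)}(p/\alpha))|G|$, and by (ii), $|\Gamma'+V|\leq K^5|\Gamma'|$. Write $V=V_0\oplus V_1$, where $V_0=V\cap(\{0\}\times G)$. As $\Gamma'$ is a graph, $|\Gamma'+V_0|=|\Gamma'||V_0|$, so $|V_0|\leq K^5$. Also, $\Gamma'$ meets at most $K^5|\Gamma'|/|V_1|$ cosets of $V_1$, so one of them contains at least $|V_1|/K^5\geq|V|/K^{10}$ points of $\Gamma'$. That coset lies in the graph of an affine map.
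\end{proof}

\begin{corollary}\label{getphi}
Let $f:G\to\C$ be bounded with $\|f\|_{U^4}\geq c$. Then there are a set $B\subset G^2$ of density at least $\exp(-\log^{O(1)}(p/c))$ and a separately affine function $\phi:B\to G$ such that $|\widehat{\partial_{a,b}f}(\phi(a,b))|^2\geq c^{16}/2$ for every $(a,b)\in B$.
\end{corollary}

\begin{proof}
Put $\alpha=c^{16}/2$. Since $\E_{a,b}\|\partial_{a,b}f\|_{U^2}^4=\|f\|_{U^4}^{16}\geq 2\alpha$, we can use \eqref{u2} to choose $\phi(a,b)$ with $|\widehat{\partial_{a,b}f}(\phi(a,b))|^2\geq\alpha$ on a set of density at least $\alpha$. A proportion at least $\alpha/2$ of the rows of this set have density at least $\alpha/2$. Apply Lemma \ref{linear} to each such row, with $g=\partial_bf$, and keep only the points of those rows where $\phi$ agrees with the affine map obtained. What remains has density at least $\exp(-\log^{O(1)}(p/c))$. Now treat its columns in the same way.
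\end{proof}

\section{Obtaining almost additive families of linear maps}\label{families}

We need a form of Bogolyubov's lemma with logarithmically many summands. Results of this kind are well known (see for instance \cite[Lemma B.14]{Rag}). An \emph{$\ell$-representation} of $x\in X$ is a solution of $x=t_1a_1+\dots+t_\ell a_\ell$ with $t_i\in\F_p\setminus\{0\}$ and $a_i\in X$. We say that it \emph{lies in} $A$ if every $a_i$ belongs to $A$.

\begin{lemma}\label{bog}
Let $A\subset X$ have density at least $\alpha$ and let $\ell=\lceil\log_2(1/\alpha)\rceil+3$. Then there is a subspace $X_1$ with $|A\cap X_1|\geq\alpha^2|X|$ such that, for every $x\in X_1$, a proportion at least $\alpha^{2\ell}/2$ of the $\ell$-representations of $x$ lie in $A$.
\end{lemma}

\begin{proof}
Choose the subspace $X_1$ to maximize $|A\cap X_1|^2/|X_1|$, and put $A_1=A\cap X_1$. Comparison with $X$ gives $|A_1|^2\geq\alpha^2|X||X_1|$, so $|A_1|\geq\alpha^2|X|$ and $|A_1|\geq\alpha|X_1|$. Comparison with a hyperplane of $X_1$ shows that the hyperplane contains a proportion at most $p^{-1/2}\leq 1/2$ of $A_1$.

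Choose $t\neq 0$ and $a\in A_1$ uniformly, and let $\nu$ be the density of $ta$ with respect to the uniform distribution on $X_1$. Then $\nu\leq 1/\alpha$, so its Fourier coefficients on $X_1$ satisfy $\sum_\chi|\hat\nu(\chi)|^2\leq 1/\alpha$. If $\chi$ is non-trivial and its kernel contains a proportion $\theta$ of $A_1$, then $\hat\nu(\chi)=\theta-(1-\theta)/(p-1)$, which has modulus at most $1/2$. By Fourier inversion, the $\ell$-fold convolution of $\nu$ is at least $1-2^{2-\ell}/\alpha\geq 1/2$ everywhere on $X_1$.

Now let $x\in X_1$, and choose $t_i\neq 0$ and $a_i\in X$ uniformly and independently. The probability that every $a_i$ is in $A_1$ and $\sum t_ia_i=x$ is at least $\alpha^{2\ell}/(2|X_1|)$, while the probability that $\sum t_ia_i=x$ is $1/|X|$. The result follows on dividing.
\end{proof}

The next lemma rests on the fact that a linear map with a large image rarely vanishes at a random point. We select a point $y_0$ and build a family that is exactly additive at $y_0$.

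\begin{lemma}\label{onefamily}
Let $B\subset X\times Y$ have density at least $\delta$ and let $\phi:B\to H$ be separately linear. Then for every $\e$ there are a subspace $X_1\subset X$, a set $B_1\subset B\cap(X_1\times Y)$ of size at least $(\delta/4)^3|X||Y|$, and a $(K,\e)$-additive family $(T_x)_{x\in X_1}$ such that $\phi(x,y)=T_xy$ on $B_1$. Moreover, we may take $K=\e^{-1}\exp(O(\log^2(2/\delta)))$.
\end{lemma}

\begin{proof}
Put $\alpha=\delta/4$, let $\ell$ be as in Lemma \ref{bog}, and set $\gamma=\alpha^{2\ell}/4$ and $K=(\e\alpha^5\gamma^3)^{-1}$. Delete from $B$ all columns of density less than $\alpha$. The remaining set, which we still call $B$, has density at least $3\alpha$, so a proportion at least $\alpha$ of its rows have density at least $\alpha$. Let $\lambda_x$ and $\mu_y$ be as in the definition of separate linearity.

Independently for each $x\in X$, define a random linear map $R_x:Y\to H$ by tossing a fair coin. If it shows heads, let $R_x=\lambda_x$. If it shows tails, pick a uniformly random $\ell$-representation $x=\sum t_ia_i$ and let $R_x=\sum t_i\lambda_{a_i}$. Write $E(x,x',y)$ for the event that $dR(x,x')$ vanishes at $y$ but has an image of size greater than $K$. For given $R$, $x$ and $x'$, this holds for a proportion at most $1/K$ of all $y$. We can therefore fix $y_0$ such that the row $A=\{x:(x,y_0)\in B\}$ has density at least $\alpha$ and
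\begin{equation}\label{fewbad}
\sum_{x,x'\in X}\P[E(x,x',y_0)]\leq\frac{|X|^2}{\alpha K}.
\end{equation}

Let $X_1$ be the subspace that Lemma \ref{bog} gives for $A$. For $x\in X_1\cap A$, let $F_x$ be the event that the coin at $x$ shows heads. For $x\in X_1\setminus A$, let $F_x$ be the event that it shows tails and the chosen representation lies in $A$. In both cases $\P[F_x]\geq\gamma$. Since $\lambda_ay_0=\mu_{y_0}a$ for every $a\in A$, the event $F_x$ implies that $R_xy_0=\mu_{y_0}x$.

Condition on all the events $F_x$. Then $dR(x,x')$ vanishes at $y_0$ for all $x,x'\in X_1$, so such a pair is good unless $E(x,x',y_0)$ occurs. That event depends only on the choices made at $x$, $x'$ and $x+x'$, so by independence the conditioning multiplies its probability by at most $\gamma^{-3}$. By \eqref{fewbad} and the bound $|X_1|\geq\alpha^2|X|$, the conditional expectation of the number of pairs in $X_1^2$ that are not good is at most
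\[\frac{|X|^2}{\alpha\gamma^3K}\leq\frac{|X_1|^2}{\alpha^5\gamma^3K}=\e|X_1|^2.\]
Hence some outcome $(T_x)_{x\in X_1}$ is $(K,\e)$-additive and has $T_x=\lambda_x$ for all $x\in A\cap X_1$. Take $B_1=\{(x,y)\in B:x\in A\cap X_1\}$. This set consists of at least $\alpha^2|X|$ columns of $B$, each of which contains $y_0$ and therefore has density at least $\alpha$.
\end{proof}

\begin{corollary}\label{twofamilies}
Under the same hypotheses, there are subspaces $X_1\subset X$ and $Y_1\subset Y$, a set $B_2\subset B\cap(X_1\times Y_1)$ of size at least $(\delta/4)^{12}|X||Y|$, and $(K,\e)$-additive families $T_x:Y_1\to H$ $(x\in X_1)$ and $S_y:X_1\to H$ $(y\in Y_1)$ such that $\phi(x,y)=T_xy=S_yx$ on $B_2$. Again we may take $K=\e^{-1}\exp(O(\log^2(2/\delta)))$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{onefamily} to $B$, and then apply it to $B_1\subset X\times Y$ with the two coordinates exchanged. Restrict each $T_x$ to $Y_1$ and each $S_y$ to $X_1$, which can only make images smaller.
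\end{proof}

\section{Extending to almost all of $X\times Y$ by translation}

We now come to the main step. The formula \eqref{Phi} below can be simplified in two ways, one using $T$ and the other using $S$. This gives control of both the rows and the columns of a single function.

\begin{lemma}\label{extend}
Let $B\subset X\times Y$ have density at least $\beta$ and let $\phi:B\to H$. Suppose that $\phi(x,y)=T_xy=S_yx$ on $B$, where $(T_x)_{x\in X}$ and $(S_y)_{y\in Y}$ are $(K,\e)$-additive and $\e\leq\beta\eta/16$. Then $\phi$ extends to a function $\Phi$ on a set $D\subset X\times Y$ of density at least $1-\eta$ such that
\[\Phi(x,y)\in(T_xy+U_x)\cap(S_yx+V_y)\qquad\text{for every }(x,y)\in D,\]
where $U_x$ $(x\in X)$ and $V_y$ $(y\in Y)$ are subsets of $H$ of size at most $6K/(\beta\eta)$.
\end{lemma}

\begin{proof}
Say that $(u,v)\in X\times Y$ \emph{covers} $(x,y)$ if $(x-u,y-v)\in B$, the pair $(x-u,u)$ is good for $T$, and the pair $(y-v,v)$ is good for $S$. By Markov's inequality, for all $x$ outside a set of density at most $4\e/\beta\leq\eta/4$, the second condition fails for a proportion at most $\beta/4$ of all $u$. The same applies to $y$ and the third condition. Thus every $(x,y)$ outside a set of density at most $\eta/2$ is covered by a random $(u,v)$ with probability at least $\beta/2$. If $m=\lceil 4/(\beta\eta)\rceil$, then $(1-\beta/2)^m\leq\eta/2$. So there are $m$ points $(u_i,v_i)$ that between them cover a set of density at least $1-\eta$. Let $D$ be the union of this set and $B$.

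On $B$, let $\Phi=\phi$. For each $(x,y)\in D\setminus B$, choose a point $(u,v)=(u_i,v_i)$ that covers it and let
\begin{equation}\label{Phi}
\Phi(x,y)=\phi(x-u,y-v)+T_u(y-v)+S_v(x-u).
\end{equation}
The first term equals $T_{x-u}(y-v)$, and $T_{x-u}+T_u=T_x-dT(x-u,u)$. Therefore
\[\Phi(x,y)-T_xy\in S_v(x-u)-T_xv+\im dT(x-u,u).\]
The set on the right depends only on $x$ and $i$, and it has at most $K$ elements because $(x-u,u)$ is good. On $B$ the left-hand side is zero. So for fixed $x$ it takes at most $mK+1\leq 6K/(\beta\eta)$ values, and we let $U_x$ be the set of these values. Since \eqref{Phi} is symmetric in the roles of the two coordinates, the same argument gives the sets $V_y$.
\end{proof}

\section{Obtaining bilinear structure}\label{structure}

To exploit Lemma \ref{extend} we need two simple facts. The first is a popularity argument, which also appears in the proof of \cite[Proposition 3.1]{GP}.

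\begin{lemma}\label{popular}
Let $P$ and $Q$ be independent random subsets of $H$, each of size at most $M$. Then there is a fixed set $Z$ of size at most $M^2/\eta$ such that $P\cap Q\subset Z$ with probability at least $1-\eta$.
\end{lemma}

\begin{proof}
Let $Z=\{z:\P[z\in P]\geq\eta/M\}$. Since $\sum_z\P[z\in P]\leq M$, we have $|Z|\leq M^2/\eta$. The expected size of $(P\cap Q)\setminus Z$ is $\sum_{z\notin Z}\P[z\in P]\,\P[z\in Q]\leq(\eta/M)\,\E|Q|\leq\eta$.
\end{proof}

The second is the linearity test of \cite{BLR}, together with its two-variable version. We include the usual proof.

\begin{lemma}\label{blr}
\textup{(i)} If $g:X\to H$ and $g(x+x')\neq g(x)+g(x')$ with probability at most $\theta$, then $g$ agrees with a linear map outside a set of density at most $6\theta$.

\textup{(ii)} If $\Phi:X\times Y\to H$ and each of the equations
\[\Phi(x+x',y)=\Phi(x,y)+\Phi(x',y),\qquad\Phi(x,y+y')=\Phi(x,y)+\Phi(x,y')\]
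fails with probability at most $\theta$, then $\Phi$ agrees with a bilinear map outside a set of density at most $234\theta$.
\end{lemma}

\begin{proof}
(i) We may assume that $\theta<1/6$. Fix $x$ and choose $z,z'$ at random. With probability at least $1-2\theta$, both $g(x+z)+g(z')$ and $g(x+z')+g(z)$ equal $g(x+z+z')$, and then $g(x+z)-g(z)=g(x+z')-g(z')$. So $g(x+z)-g(z)$ takes some value $h(x)$ with probability at least $1-2\theta>2/3$. For any $x,x'$ there is therefore a $z$ with
\[h(x)=g(x+z)-g(z),\quad h(x')=g(x'+x+z)-g(x+z),\quad h(x+x')=g(x+x'+z)-g(z).\]
Thus $h$ is additive, and hence linear. If $g(x)\neq h(x)$, then $g(x+z)\neq g(x)+g(z)$ for at least two thirds of all $z$, so the density of such $x$ is at most $3\theta/2$.

(ii) Applying (i) for each $y$ gives linear maps $\Psi_y:X\to H$ such that $\Phi(x,y)\neq\Psi_yx$ with probability at most $6\theta$. Hence $(\Psi_{y+y'}-\Psi_y-\Psi_{y'})x\neq 0$ with probability at most $19\theta$. A non-zero linear map is non-zero on at least half its domain, so $\Psi_{y+y'}\neq\Psi_y+\Psi_{y'}$ with probability at most $38\theta$. By (i) again, $y\mapsto\Psi_y$ agrees with a linear map from $Y$ to $\operatorname{Hom}(X,H)$ outside a set of density at most $228\theta$.
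\end{proof}

\begin{lemma}\label{modw}
Let $B\subset X\times Y$ have density at least $\beta$, and suppose that $\phi(x,y)=T_xy=S_yx$ on $B$, where $T$ and $S$ are $(K,\beta^2/40000)$-additive. Then there are a bilinear map $L:X\times Y\to H$ and a subspace $W\subset H$ of dimension at most $(2K/\beta)^{O(1)}$ such that $\phi(x,y)-L(x,y)\in W$ for at least half of the points $(x,y)\in B$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{extend} with $\eta=\beta/2400$, write $N=6K/(\beta\eta)$, and extend $\Phi$ arbitrarily to $X\times Y$. Choose $x,x',y$ uniformly and independently. Let
\[P=\im dT(x,x')+U_{x+x'}-U_x-U_{x'}\]
if $(x,x')$ is good for $T$, and let $P$ be empty otherwise. Let $Q=V_y-V_y-V_y$. These sets have size at most $N^4$. They are independent, because $P$ depends only on $(x,x')$ and $Q$ depends only on $y$.

With probability at least $1-4\eta$, the pair $(x,x')$ is good and the points $(x,y)$, $(x',y)$ and $(x+x',y)$ all belong to $D$. When this happens, Lemma \ref{extend} and the linearity of $S_y$ give
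\[\Phi(x+x',y)-\Phi(x,y)-\Phi(x',y)\in P\cap Q.\]
By Lemma \ref{popular}, there is a fixed set $Z_1$ of size at most $N^8/\eta$ that contains this expression with probability at least $1-5\eta$. By symmetry there is such a set $Z_2$ for $\Phi(x,y+y')-\Phi(x,y)-\Phi(x,y')$.

Let $W$ be the span of $Z_1\cup Z_2$, so that $\dim W\leq 2N^8/\eta$. Regarded as a function into $H/W$, the function $\Phi$ satisfies the hypothesis of Lemma \ref{blr}(ii) with $\theta=5\eta$. It therefore agrees with a bilinear map outside a set of density at most $1170\eta\leq\beta/2$. Let $L$ be the composition of this bilinear map with a linear right inverse of the quotient map $H\to H/W$. As $\Phi=\phi$ on $B$, we are done.
\end{proof}

We can now collect the results of the last three sections.

\begin{theorem}\label{biaffine}
Let $B\subset G^2$ have density at least $\delta$ and let $\phi:B\to G$ be separately affine. Then there is a map $\psi:G^2\to G$, affine in each variable, that agrees with $\phi$ on at least $\exp(-\exp(O(\log^2(p/\delta))))|G|^2$ points of $B$.
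\end{theorem}

\begin{proof}
Identify $G$ with the subset $G\times\{1\}$ of $X=Y=G\times\F_p$. Affine maps on $G$ are then precisely the restrictions of linear maps on $X$. So $\phi$ is separately linear on a subset of $X\times Y$ of density at least $\delta/p^2$.

Put $\beta=(\delta/(4p^2))^{12}$ and apply Corollary \ref{twofamilies} with $\e=\beta^2/40000$, so that $K=\exp(O(\log^2(p/\delta)))$. Then apply Lemma \ref{modw} to $B_2\subset X_1\times Y_1$, obtaining $L$ and $W$ with $\dim W\leq\exp(O(\log^2(p/\delta)))$. By the pigeonhole principle there exists $w\in W$ such that $\phi=L+w$ on at least $\frac12\beta p^{-\dim W}|X||Y|$ points of $B$. Extend $L$ to a bilinear map on $X\times Y$ by composing it with projections onto $X_1$ and $Y_1$, and let $\psi$ be the restriction of $L+w$ to $G^2$.
\end{proof}

\section{A symmetry argument using positivity}

For a bounded function $f:G\to\C$ and a $k$-linear form $\tau:G^k\to\F_p$, define
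\[\Lambda(f,\tau)=\E_{x,a_1,\dots,a_k}\partial_{a_1,\dots,a_k}f(x)\omega^{-\tau(a_1,\dots,a_k)}\qquad\text{and}\qquad\bias(\tau)=\Lambda(1,\tau).\]
By \eqref{square}, $\Lambda(f,\tau)$ is a real number between $0$ and $1$. It is unchanged if we permute the arguments of $\tau$, and $\bias(\tau)$ is unchanged if we multiply $\tau$ by a non-zero scalar.

The next lemma allows us to alter $\tau$ by any form of large bias without knowing the structure of that form. The case $f=1$ is Lovett's theorem that analytic rank is subadditive \cite{Lov}, which he also proved by a positive-correlation argument. For a related statement in terms of partition rank, see \cite[Lemma 19]{Mil56}.

\begin{lemma}\label{positive}
For any two $k$-linear forms $\tau$ and $\rho$ we have $\Lambda(f,\tau+\rho)\geq\Lambda(f,\tau)\bias(\rho)$.
\end{lemma}

\begin{proof}
We use induction on $k$. If $k=1$, then either $\rho=0$ or $\bias(\rho)=0$, and the result is trivial. For $k\geq 2$, let $\tau_a$ and $\rho_a$ be the forms obtained by fixing the first argument to be $a$, and put $F(a)=\Lambda(\partial_af,\tau_a)$ and $F'(a)=\bias(\rho_a)$. For every $\xi$,
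\[\widehat F(\xi)=\E_{a_2,\dots,a_k}\,\E_{x,a}\partial_a(\partial_{a_2,\dots,a_k}f)(x)\omega^{-\tau(a,a_2,\dots,a_k)-\xi.a}\geq 0\]
by \eqref{square}, and likewise $\widehat{F'}(\xi)\geq 0$. The inductive hypothesis and Parseval's identity now give
\[\Lambda(f,\tau+\rho)=\E_a\Lambda(\partial_af,\tau_a+\rho_a)\geq\E_aF(a)F'(a)=\sum_\xi\widehat F(\xi)\widehat{F'}(\xi)\geq\widehat F(0)\widehat{F'}(0),\]
and the last expression is $\Lambda(f,\tau)\bias(\rho)$.
\end{proof}

The following lemma is the symmetry argument of \cite{GT}, with the change of variables used in \cite{GM}.

\begin{lemma}\label{swap}
If $\tau'$ is obtained from $\tau$ by exchanging two arguments, then $\bias(\tau'-\tau)\geq\Lambda(f,\tau)^4$.
\end{lemma}

\begin{proof}
Suppose first that $k=2$, and put $\rho=\tau'-\tau$. The invertible substitution $(x,a_1,a_2)=(z-s,s+t,s-t)$ gives
\[\Lambda(f,\tau)=\E_z\E_{s,t}\bigl(f(z+s)f(z-s)\omega^{-\tau(s,s)}\bigr)\bigl(\overline{f(z+t)f(z-t)}\omega^{\tau(t,t)}\bigr)\omega^{-\rho(s,t)}.\]
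By \eqref{box} with $F=\omega^{-\rho}$, the inner average has modulus at most $\bias(\rho)^{1/4}$ for every $z$. For larger $k$, fix the other $k-2$ arguments and apply this case to the corresponding derivative of $f$. Then average over those arguments, using Jensen's inequality.
\end{proof}

\begin{corollary}\label{integrate}
Let $k\in\{2,3\}$, let $f:G\to\C$ be bounded, and let $\psi:G^{k-1}\to G$ be affine in each variable. Suppose that
\[\E_{a_1,\dots,a_{k-1}}\bigl|\widehat{\partial_{a_1,\dots,a_{k-1}}f}(\psi(a_1,\dots,a_{k-1}))\bigr|^2\geq\alpha.\]
Then $\|f\omega^{-\kappa}\|_{U^k}\geq\alpha^{41}$ for some polynomial $\kappa$ of degree at most $k$.
\end{corollary}

\begin{proof}
By \eqref{square} and averaging, there exists $x$ such that
\[\bigl|\E_{a_1,\dots,a_k}\partial_{a_1,\dots,a_k}f(x)\omega^{-a_k.\psi(a_1,\dots,a_{k-1})}\bigr|\geq\alpha.\]
The function $a_k.\psi(a_1,\dots,a_{k-1})$ is the sum of a $k$-linear form $\tau$ and terms that each omit some $a_i$. Every factor of $\partial_{a_1,\dots,a_k}f(x)$ other than $f(x+a_1+\dots+a_k)$ also omits some $a_i$. We may therefore apply \eqref{box} with $F(a)=f(x+a_1+\dots+a_k)\omega^{-\tau(a)}$. Writing $h=a^1-a^0$, we see that the product on the right of \eqref{box} is $\partial_{h_1,\dots,h_k}f(x+\sum_ia_i^0)\omega^{-\tau(h)}$. Hence $\Lambda(f,\tau)\geq\alpha^{2^k}$.

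Every permutation of the $k$ arguments is a product of at most two transpositions. So Lemma \ref{swap} and the case $f=1$ of Lemma \ref{positive} show that $\bias(\tau'-\tau)\geq\Lambda(f,\tau)^8$ for every rearrangement $\tau'$ of $\tau$. The average $\sigma$ of the $k!$ rearrangements is symmetric, and is obtained from $\tau$ by adding at most five forms $(\tau'-\tau)/k!$. By Lemma \ref{positive}, $\Lambda(f,\sigma)\geq\Lambda(f,\tau)^{41}$.

Let $\kappa(x)=\sigma(x,\dots,x)/k!$. Since $\sigma$ is symmetric, $\partial_{a_1,\dots,a_k}\omega^\kappa$ is the constant function $\omega^{\sigma(a_1,\dots,a_k)}$. It follows that $\|f\omega^{-\kappa}\|_{U^k}^{2^k}=\Lambda(f,\sigma)\geq\alpha^{41\cdot 2^k}$.
\end{proof}

\section{Putting everything together}

\begin{proof}[Proof of Theorem \ref{main}]
Let $B$ and $\phi$ be given by Corollary \ref{getphi}, and let $\psi$ be the bi-affine map that Theorem \ref{biaffine} provides for them. Counting only the points of $B$ at which $\psi=\phi$, we find that
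\[\E_{a,b}|\widehat{\partial_{a,b}f}(\psi(a,b))|^2\geq c_1,\qquad\text{where }c_1=\exp\bigl(-\exp(\log^{O(1)}(p/c))\bigr).\]
By Corollary \ref{integrate} with $k=3$, there is a polynomial $\kappa$ of degree at most $3$ such that $g=f\omega^{-\kappa}$ satisfies $\|g\|_{U^3}\geq c_2=c_1^{41}$.

Since $\E_a\|\partial_ag\|_{U^2}^4\geq c_2^8$, it follows from \eqref{u2} that $g$ satisfies the hypothesis of Lemma \ref{linear} with $\alpha=c_2^8/2$. So there is an affine map $\psi':G\to G$ with
\[\E_a|\widehat{\partial_ag}(\psi'(a))|^2\geq c_3,\qquad\text{where }c_3=\exp(-\log^{O(1)}(p/c_2)).\]
By Corollary \ref{integrate} with $k=2$, there is a polynomial $q$ of degree at most $2$ with $\|g\omega^{-q}\|_{U^2}\geq c_3^{41}$. Finally, \eqref{u2} gives $\xi\in G$ such that
\[|\E_xf(x)\omega^{-\kappa(x)-q(x)-\xi.x}|\geq c_3^{82}.\]
As $\log(p/c_2)\leq\exp(\log^{O(1)}(p/c))$, the right-hand side is at least $\exp(-\exp(\log^C(p/c)))$ for a suitable absolute constant $C$.
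\end{proof}

\section{Concluding remarks}

Only one step of the argument has an exponential cost, namely the replacement of the set $Z_1\cup Z_2$ by its span in Lemma \ref{modw}. Every other loss is at most quasipolynomial. To recover the bound of \cite{Mil4} by this route it would be enough to find a suitable $W$ of polylogarithmic dimension, but we do not know an equally simple way of doing so.

We used Sanders's theorem in order to make it clear that the simplification does not depend on tools that have appeared since \cite{GM}. With the polynomial Freiman--Ruzsa theorem \cite{GGMT} in its place, the bound in Lemma \ref{linear} becomes polynomial for fixed $p$. The same proof then gives a correlation of at least $\exp(-\exp(O_p(\log^2(2/c))))$.

\end{document}
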